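\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of the symmetric eigenvalue lower bound\\
for Hadamard products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\emergencystretch=2em
\maketitle

\begin{abstract}
Let $\mu_k(X)$ denote the smallest number that is an eigenvalue of a
principal submatrix of order $k$ of a Hermitian matrix $X$. Luo and Yang
recently showed that positive semidefinite matrices $A,B$ of order $n$ satisfy
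\[
 \mu_{i+j-1}(A\circ B)\geq\mu_i(A)\mu_j(B),\qquad i+j-1\leq n.
\]
We give a one-page proof that needs only Schur's product theorem and the
QR factorization. After one pivoting step, we rescale the leading block of
a triangular factor of $B$ to a multiple of the identity. This gives an
explicit minorant of $B$ that is a sum of sparse rank-one matrices and has
diagonal entries at least $\mu_j(B)$. The same construction recovers the
equality criterion at interior indices and gives a stronger bound that
involves only $j+1$ principal submatrices.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $A\circ B$ be the entrywise, or Hadamard, product of two matrices. By
Schur's product theorem, this operation preserves positive semidefiniteness
\cite{Schur1911}, \cite[Theorem~7.5.3]{HornJohnson2013}. It can also turn two
singular factors into a positive definite product. Sufficient conditions in
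terms of rank and Kruskal rank are given in
\cite{YangStoicaTang2019,HornYang2020}, and explicit eigenvalue bounds in
\cite{HornLuoXuYang2026,LuoYang2026}.

We work over the complex numbers. For Hermitian $X,Y$, the relation
$X\succeq Y$ says that $X-Y$ is positive semidefinite. The principal
submatrix of $X$ on an index set $S$ is $X[S]$, and $\diag(X)=I\circ X$ is the
diagonal part of $X$. For Hermitian $X$ of order $n$ and
$k\in\{1,\dots,n\}$, put
\[
 \mu_k(X)=\min_{|S|=k}\lambda_{\min}(X[S]).
\]
Thus $\mu_n(X)=\lambda_{\min}(X)$, passing to a principal submatrix of order
at least $k$ cannot decrease $\mu_k$, and
\begin{equation}\label{eq:rayleigh}
 y^*Xy\geq\mu_k(X)\|y\|^2\qquad\text{whenever }|\supp y|\leq k.
\end{equation}
Our subject is the following result of Luo and Yang
\cite[Theorem~1.1]{LuoYang2026}.

\begin{theorem}[Main inequality]\label{thm:main}
If $A,B\succeq0$ have order $n$, and $i,j$ are positive integers with
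$i+j-1\leq n$, then
\begin{equation}\label{eq:main}
 \mu_{i+j-1}(A\circ B)\geq\mu_i(A)\mu_j(B).
\end{equation}
In particular,
\begin{equation}\label{eq:optimized}
 \lambda_{\min}(A\circ B)\geq\max_{1\leq i\leq n}\mu_i(A)\mu_{n-i+1}(B).
\end{equation}
\end{theorem}

That the left side of \eqref{eq:main} is positive whenever the right side is
positive is the classical Kruskal-rank inequality for Khatri--Rao products
\cite{SidiropoulosBro2000}. A quantitative form with an additional loss
factor is due to Bhaskara, Charikar, and Vijayaraghavan
\cite[Lemma~A.4]{BhaskaraCharikarVijayaraghavan2013}.

The only earlier proof of Theorem~\ref{thm:main} known to us is the original
one. It bounds $B$ from below by a spectral truncation and applies a
projection inequality of Horn, Luo, Xu, and Yang
\cite[Theorem~5]{HornLuoXuYang2026}. Its difficult step is to estimate the
diagonal of the truncation. This takes duality for factor-width cones,
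interlacing of real-rooted polynomials, Newton's inequalities, and a
decomposition lemma for projections.

We keep Luo and Yang's plan of replacing $B$ by a minorant with a large
diagonal. Our contribution is a different minorant, whose required properties
can be read off from a triangular matrix. None of the tools in the preceding
paragraph is needed.

Section~\ref{sec:proof} deduces the theorem from a sparse-minorant lemma, and
Section~\ref{sec:construction} proves that lemma. These two sections are the
entire proof. Section~\ref{sec:comparison} relates the construction to earlier
work, Section~\ref{sec:consequences} draws two consequences, and
Section~\ref{sec:conclusions} summarizes.

\section{The sparse minorant and the main proof}\label{sec:proof}

\begin{lemma}[Sparse minorant]\label{lem:minorant}
Let $B\succeq0$ have order $n$, let $j\in\{1,\dots,n\}$, and let
$0<\beta\leq\mu_j(B)$. There is a matrix $M$ of order $n$ such that
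\begin{enumerate}
\item[\rm(a)] $MM^*\preceq B$;
\item[\rm(b)] every column of $M$ has at most $n-j+1$ nonzero entries;
\item[\rm(c)] $(MM^*)_{\ell\ell}\geq\beta$ for every $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\alpha=\mu_i(A)$ and $\beta=\mu_j(B)$. By Schur's product theorem we may
assume $\beta>0$. Restrict both matrices to an arbitrary set of $i+j-1$
coordinates. We then have $n=i+j-1$, $\mu_i(A)\geq\alpha$, and
$\mu_j(B)\geq\beta$, and we must show that $A\circ B\succeq\alpha\beta I$.

Let $m_1,\dots,m_n$ be the columns of the matrix $M$ in
Lemma~\ref{lem:minorant}. Given a vector $x$, set $y_q=\overline{m_q}\circ x$.
By (b), each $y_q$ has at most $i$ nonzero entries. Using in turn (a) with
Schur's product theorem, \eqref{eq:rayleigh}, and (c), we obtain
\begin{equation}\label{eq:chain}
\begin{aligned}
 x^*(A\circ B)x
 &\geq x^*(A\circ MM^*)x=\sum_q y_q^*Ay_q\\
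 &\geq\alpha\sum_q\|y_q\|^2
  =\alpha\sum_\ell(MM^*)_{\ell\ell}|x_\ell|^2
  \geq\alpha\beta\|x\|^2.
\end{aligned}
\end{equation}
This is \eqref{eq:main}, and its cases $i+j=n+1$ give \eqref{eq:optimized}.
\end{proof}

\section{Proof of the sparse-minorant lemma}\label{sec:construction}

\begin{proof}[Proof of Lemma~\ref{lem:minorant}]
\emph{Choice of the pivot.}
Write $B=VV^*$ with $V$ square, and let $H$ be the span of the first $j-1$
rows of $V$, with $H=\{0\}$ if $j=1$. After renumbering the coordinates, we
may assume that row $j$ is \emph{nearest} to $H$ among rows $j,\dots,n$.
Multiplying $V$ on the right by a unitary matrix changes neither $B$ nor these
distances. By the QR factorization, we may therefore also assume that $V$ is
lower triangular:
\[
 V=\begin{pmatrix}L&0\\X&Y\end{pmatrix},\qquad L\text{ of order }j.
\]
Since $LL^*=B[\{1,\dots,j\}]\succeq\beta I$, the triangular matrix $L$ is
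invertible. Hence $H$ consists of all row vectors supported on the first
$j-1$ coordinates, and the choice of row $j$ says that
\begin{equation}\label{eq:pivot}
 \sum_{q\geq j}|V_{\ell q}|^2\geq|V_{jj}|^2\qquad(\ell\geq j).
\end{equation}

\emph{The minorant.}
The inequality $LL^*\succeq\beta I$ also shows that $C=\sqrt\beta\,L^{-1}$ has
operator norm at most $1$. Define
\[
 M=V\begin{pmatrix}C&0\\0&I\end{pmatrix}
  =\begin{pmatrix}\sqrt\beta\,I_j&0\\XC&Y\end{pmatrix}.
\]
Property (a) follows from $CC^*\preceq I$. Every column of $M$ has at most one
nonzero entry in its first $j$ rows, which gives (b).

\emph{Diagonal estimate.}
For $\ell\leq j$ we have $(MM^*)_{\ell\ell}=\beta$. Let $\ell>j$. As $C$ is
lower triangular, the only nonzero entry of its last column is
$c=C_{jj}=\sqrt\beta/V_{jj}$, and $|c|\leq1$. Thus $M_{\ell j}=cV_{\ell j}$,
while $M_{\ell q}=V_{\ell q}$ for $q>j$. By \eqref{eq:pivot},
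\begin{equation}\label{eq:diagonal}
 (MM^*)_{\ell\ell}
 \geq|c|^2|V_{\ell j}|^2+\sum_{q>j}|V_{\ell q}|^2
 \geq|c|^2\sum_{q\geq j}|V_{\ell q}|^2
 \geq|c|^2|V_{jj}|^2=\beta.
\end{equation}
This proves (c).
\end{proof}

\section{Comparison with earlier constructions}\label{sec:comparison}

Property (b) says that $MM^*$ has factor width at most $n-j+1$ in the sense
of \cite{BomanChenParekhToledo2005}. The use of such sparsity in
\eqref{eq:chain} appears already at the end of
\cite[Section~3]{LuoYang2026}, where it is applied to projections. In that
paper the minorant is a function of $B$, and the existence of sparse factors
is established by duality. Here the minorant depends on an ordering of the
coordinates and need not commute with $B$, but its sparse factors are
explicit.

Both operations in Section~\ref{sec:construction} have familiar sources.
Creating an identity block in order to obtain sparse vectors is the reduction
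of a generator matrix to systematic form in coding theory
\cite[Chapter~1]{MacWilliamsSloane1977}. Choosing a pivot by its distance from
the span of the preceding vectors is the rule of Businger and Golub
\cite{BusingerGolub1965}. They take the farthest vector at every step, whereas
we take the nearest one, and only at step $j$. This choice matters. For
$B=\left(\begin{smallmatrix}4&2\\2&1\end{smallmatrix}\right)$ and $j=\beta=1$,
omitting it would give $(MM^*)_{22}=1/4$.

\section{Equality and a local bound}\label{sec:consequences}

\subsection{Equality at interior indices}

The equality criterion of Luo and Yang \cite[Proposition~2.3]{LuoYang2026}
can also be obtained from \eqref{eq:chain} and \eqref{eq:diagonal}.

\begin{proposition}[Equality]\label{prop:equality}
In Theorem~\ref{thm:main}, assume $i,j\geq2$ and $\mu_i(A)\mu_j(B)>0$. Then
\eqref{eq:main} is an equality exactly when some index $\ell$ satisfies both
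$A_{\ell\ell}=\mu_i(A)$ and $B_{\ell\ell}=\mu_j(B)$.
\end{proposition}

\begin{proof}
Sufficiency follows from
$\mu_{i+j-1}(A\circ B)\leq A_{\ell\ell}B_{\ell\ell}$. For necessity, scale the
factors so that $\alpha=\beta=1$, and restrict them to a set on which the left
side of \eqref{eq:main} is attained. Then $(A\circ B)x=x$ for some $x\neq0$,
and equality holds throughout \eqref{eq:chain}, term by term.

It is enough to find $\ell\in\supp x$ with $A_{\ell\ell}=1$ or
$B_{\ell\ell}=1$. Indeed, the $2\times2$ principal submatrices of $A-I$ and
$B-I$ are positive semidefinite, so row $\ell$ of $A\circ B$ then vanishes off
the diagonal. The eigenvalue equation gives $A_{\ell\ell}B_{\ell\ell}=1$, and
both entries equal $1$.

Number the coordinates as in Section~\ref{sec:construction}. If
$\supp x\subseteq\{1,\dots,j\}$, take any $\ell\in\supp x$. Then $y_\ell$ is
supported on $\{\ell\}$ and is nonzero, so $y_\ell^*Ay_\ell=\|y_\ell\|^2$ gives
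$A_{\ell\ell}=1$.

Otherwise take $\ell\in\supp x$ with $\ell>j$. Every inequality in
\eqref{eq:diagonal} is now an equality. The first gives $M_{\ell q}=0$ for
$q<j$. Since $V=M(L\oplus I)$, the rows of $V$ satisfy
$v_\ell=M_{\ell j}v_j+w$, where $w$ is $v_\ell$ with its first $j$ entries
replaced by zeros. We have $w\neq0$, because $\mu_2(B)>0$ makes $v_j$ and
$v_\ell$ independent. The second equality therefore forces $|c|=1$. As $C$ has
norm at most $1$, its last row is $(0,\dots,0,c)$. Thus the last row of
$L=C^{-1}$ is $(0,\dots,0,1/c)$, and $\|v_j\|=1$. Since $v_j\perp w$, we
conclude that
$B_{\ell\ell}=|M_{\ell j}|^2+\|w\|^2=(MM^*)_{\ell\ell}=1$.
\end{proof}

\subsection{A bound from few principal submatrices}

The definition of $\mu_k$ ranges over $\binom nk$ submatrices, but the proof
uses very few of them.

\begin{corollary}[Local bound]\label{cor:local}
Let $A,B\succeq0$ have order $n$, and let $T$ be any proper subset of
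$\{1,\dots,n\}$. Choose $p\notin T$ to minimize $\det B[T\cup\{p\}]$. Put
$S=T\cup\{p\}$, and let $S^c$ be its complement. Then
\begin{equation}\label{eq:local}
 \lambda_{\min}(A\circ B)\geq
 \lambda_{\min}(B[S])\,\min_{s\in S}\lambda_{\min}\bigl(A[S^c\cup\{s\}]\bigr).
\end{equation}
\end{corollary}

\begin{proof}
We may assume $\beta=\lambda_{\min}(B[S])>0$, $T=\{1,\dots,j-1\}$, and $p=j$.
For $\ell\geq j$, the Gram determinant $\det B[T\cup\{\ell\}]$ is
$\det B[T]>0$ times the squared distance from row $\ell$ of $V$ to $H$; here
$\det B[\emptyset]=1$. So $p$ is a valid pivot in
Section~\ref{sec:construction}. That section uses the hypothesis on $\beta$
only through $B[S]\succeq\beta I$, and each column of the resulting $M$ is
supported in one of the sets $S^c\cup\{s\}$. Hence \eqref{eq:chain} holds with
$\alpha$ equal to the minimum in \eqref{eq:local}.
\end{proof}

For $|S|=j$, the right side of \eqref{eq:local} is at least
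$\mu_{n-j+1}(A)\mu_j(B)$. It is computed from $n-j+1$ determinants and the
least eigenvalues of $j+1$ principal submatrices. The gain can be strict. For
the matrices
\[
 A=\begin{pmatrix}2&1&1\\1&1&0\\1&0&1\end{pmatrix},\qquad
 B=\begin{pmatrix}2&1&1\\1&1&1\\1&1&1\end{pmatrix}
\]
of Styan \cite{Styan1973}, the right side of \eqref{eq:optimized} is zero, and
the projection bound is about $0.112$ \cite[Example~10]{HornLuoXuYang2026}.
With $T=\{1\}$ and $p=2$, inequality \eqref{eq:local} gives
$\bigl((3-\sqrt5)/2\bigr)^2\approx0.146$. The true value is
$(5-\sqrt{17})/2\approx0.438$.

\section{Conclusions}\label{sec:conclusions}

The symmetric eigenvalue bound of Luo and Yang follows, for all admissible
indices and with the same constant, from a triangular factorization with one
chosen pivot. Rescaling the leading block makes the columns of the factor
sparse, and the nearest-vector pivot keeps its rows long. Since the
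construction is explicit, it also decides equality at interior indices and
identifies $j+1$ principal submatrices that suffice to certify the bound.

\end{document}
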